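\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
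\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ku}{Ku}

\begin{document}

\title{Normality of Bridgeland moduli spaces for K3 categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the derived category of a K3 surface or the Kuznetsov component of a
smooth cubic fourfold. Arbarello and Sacc\`a proved that a Bridgeland moduli space
$M_\sigma(v,\D)$ with $v^2>0$ is normal and irreducible when $\sigma$ lies on no
totally semistable wall. We give a short proof of this theorem. Normality is obtained
without formality, without Crawley-Boevey's theorems on quiver varieties, and without
the classification of walls. The point is that the invariant part of the Koszul
complex of a Kuranishi map consists of maximal Cohen--Macaulay modules.
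\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction.}

Throughout this note $\D$ is a K3 category of one of two kinds: $\D^b(X)$ for a
projective K3 surface $X$, or $\Ku(X)\subset\D^b(X)$ for a smooth cubic fourfold $X$.
Our subject is the following theorem of Arbarello and Sacc\`a
\cite[Theorems 5.1 and 5.5]{AS23}: \emph{if $v^2>0$ and $\sigma\in\Stab^\dagger(\D)$
lies on no totally semistable wall for $v$, then the moduli space $M_\sigma(v,\D)$ is
normal and irreducible.} The vector $v$ need not be primitive, $\sigma$ may lie on
several walls at once, and reducedness is part of the assertion.

For sheaves and a generic polarization the result goes back to Kaledin, Lehn and
Sorger \cite{KLS06}, who compared the Kuranishi map with its quadratic part, a moment
map. Generic stability conditions are treated in \cite{BM14b} and \cite{Sa23}. To
reach the walls, Arbarello and Sacc\`a first prove a formality theorem, building on
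\cite{BMM21}, and use it to identify the moduli space locally with a quiver variety.
They then apply two substantial theorems of Crawley-Boevey, one on simple
representations and reducedness \cite{CB01} and one on normality \cite{CB03}. Finally
they exclude components without stable points by combining the Bayer--Macr\`i
classification of walls \cite{BM14b} with an analysis of the Ext-graph. Davison
\cite{Dav21} has obtained the local model for very general 2-Calabi--Yau categories,
but to draw geometric conclusions from it one again turns to Crawley-Boevey's work;
see for instance \cite{DHS22}.

The proof given here takes none of these steps. It uses no information on the
Kuranishi map, not even its quadratic part, beyond the fact that it is an equivariant
map $\Ext^1(F,F)\to\Ext^2(F,F)_0$. This standard fact is recalled in Section
\ref{kura}. It presents each completed local ring of $M_\sigma(v,\D)$ as the zeroth
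homology of the invariant part of a Koszul complex. The terms of that complex are
modules of covariants of a \emph{linear} representation. In Section \ref{quivers} we
show that they are maximal Cohen--Macaulay, provided $\langle a,b\rangle>0$ whenever
$v=a+b$ with $a$ and $b$ classes of semistable objects of the same phase. In Section
\ref{norm} we see that the hypothesis on $\sigma$ gives $\langle a,b\rangle\geq2$.
The same inequality bounds the dimension of the strictly semistable locus by $v^2$.
The acyclicity lemma then shows that $M_\sigma(v,\D)$ is Cohen--Macaulay of pure
dimension $v^2+2$, and Serre's criterion gives normality. In particular, reducedness
and the absence of totally semistable components need no separate argument.
Irreducibility is deduced, as in \cite{AS23}, from the known case of a generic
stability condition.

Several of the ingredients have a history. Proposition \ref{cov} is an instance of
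Van den Bergh's criterion for modules of covariants to be Cohen--Macaulay
\cite{VdB91}, \cite[Theorem 4.4.3]{SVdB17}. We prove it directly, by applying the
weight argument of Teleman \cite{Tel00} to the framed moduli spaces of Engel and
Reineke \cite{ER09}, where only two-step filtrations occur. The exactness of the full
Koszul complex of a moment map is studied by Herbig and Schwarz \cite{HS13}. Lemma
\ref{walls} is the easy implication of \cite[Theorem 5.7]{BM14b}, which we reprove,
and Lemma \ref{two} is modelled on Saint-Donat's 2-connectedness of curves on a K3
surface \cite{SD74}. What appears to be new is the use of modules of covariants to
bound the depth of the moduli space itself.

\section{Notation}\label{notation}

The ground field is $\CC$. The lattice $\Lambda=K_{\mathrm{num}}(\D)$ carries the
Mukai pairing $\langle v(E),v(E')\rangle=-\chi(E,E')$, which is symmetric and even.
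The Serre functor of $\D$ is the shift by $2$.

We write $\Stab^\dagger(\D)$ for the distinguished component of the space of numerical
stability conditions. For $\sigma=(\cP,Z)$ in this component, the real and imaginary
parts of $Z=Z_\sigma$ span a maximal positive definite subspace of $\Lambda_\RR$
(\cite[Theorem 1.1]{Br08}, \cite[Section 29]{BLM21}). Hence
\begin{equation}\label{neg}
\ker Z\subset\Lambda_\RR\ \text{ is negative definite.}
\end{equation}

The category $\cP(\phi)$ of semistable objects of phase $\phi$ is abelian of finite
length, and its simple objects are the stable ones. Between its objects $\Ext^i$
vanishes for $i\notin\{0,1,2\}$. By Serre duality, stable objects
$E,E'\in\cP(\phi)$ satisfy
\begin{equation}\label{pair}
v(E)^2=\dim\Ext^1(E,E)-2,\qquad
\langle v(E),v(E')\rangle=\dim\Ext^1(E,E')\quad\text{if }E\not\cong E'.
\end{equation}

\section{Moduli spaces and walls}\label{moduli}

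\subsection{Moduli spaces}
Fix $v\in\Lambda$ and a phase $\phi$ with $Z(v)\in\RR_{>0}e^{i\pi\phi}$. The objects
of $\cP(\phi)$ of class $v$ form an open substack $\M_\sigma(v)$ of Lieblich's stack of
complexes on $X$ \cite{Lie06}. It is of finite type with affine diagonal, and it has a
proper good moduli space $M_\sigma(v)=M_\sigma(v,\D)$, whose closed points are the
polystable objects (\cite{AHLH23}, \cite[Theorem 21.24]{BLM21}). The stable objects
form an open subspace $M^{st}_\sigma(v)$.

We need three basic results, valid for $\tau\in\Stab^\dagger(\D)$.

\medskip
{\bf A)} \emph{If $u\neq0$ and $u^2\geq-2$, there is a $\tau$-semistable object of
class $u$.}

\smallskip
{\bf B)} \emph{If $w$ is primitive, $w^2=0$ and $\tau$ is $w$-generic, then
$\Sigma=M_\tau(w)$ is a K3 surface. For some Brauer class $\beta$ there is an
equivalence $\D^b(\Sigma,\beta)\cong\D$ sending the skyscraper sheaf at $t$ to the
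object $E_t$ parametrized by $t$.}

\smallskip
{\bf C)} \emph{If $v^2>0$ and $\tau$ is $v$-generic, then $M_\tau(v)$ is connected.}
\medskip

For {\bf A)} and {\bf B)} see \cite{Yos01} and \cite[Sections 6, 7]{BM14a} in the case
of a K3 surface, and \cite[Theorem 29.2, Sections 32, 33]{BLM21} in the case of a
cubic. Statement {\bf A)} is usually given for $u$ primitive and $\tau$ generic; the
general case follows by taking direct sums, and because semistability is a closed
condition on $\tau$. For {\bf C)} see \cite[Theorem 1.3]{BM14a} in the case of a K3
surface, and \cite{BLM21}, \cite{LPZ22}, \cite{Sa23} in the case of a cubic. Statement
{\bf C)} plays no role in the proof of normality.

\subsection{Totally semistable walls}
Let $v^2>0$, and let $c\in\Lambda$ be a class, not proportional to $v$, with
$Z_\sigma(c)\in\RR_{>0}Z_\sigma(v)$. The \emph{potential wall} $\W_c$ is the connected
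component through $\sigma$ of the real hypersurface
\[
\{\tau\in\Stab^\dagger(\D)\mid Z_\tau(c)\in\RR_{>0}Z_\tau(v)\}.
\]
By {\bf A)} there are semistable objects of class $v$ at every point of $\W_c$. If
none of them is stable, that is if $M^{st}_\tau(v)=\emptyset$ for all $\tau\in\W_c$,
then $\W_c$ is a \emph{totally semistable wall} for $v$
(\cite[Definition 2.20 and Section 5]{BM14b}, \cite[Section 5]{AS23}).

\section{Kuranishi families}\label{kura}

Let $F=\bigoplus_{i=1}^sF_i\otimes V_i$ be a polystable object of class $v$, where the
$F_i$ are stable and pairwise non-isomorphic. Set
\begin{equation}\label{data}
G=\Aut(F)=\prod_i\GL(V_i),\quad \fg=\Hom(F,F),\quad \fg_0=\fg/\CC\cdot\mathrm{id},
\quad R=\Ext^1(F,F).
\end{equation}
Serre duality identifies $\Ext^2(F,F)$ with $\fg^\vee$. In particular
\begin{equation}\label{vsq}
v^2=\dim R-2\dim G.
\end{equation}
Let $\Ext^2(F,F)_0=\fg_0^\vee$ be the kernel of the pairing with $\mathrm{id}$. As is
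well known, all obstructions to deforming $F$ lie in this subspace. Indeed, the
pairing with $\mathrm{id}$ factors through a semiregularity map: the trace
$\Ext^2(F,F)\to H^2(X,\cO_X)$ on a K3 surface, and the map
$\Ext^2(F,F)\to H^3(X,\Omega^1_X)$ on a cubic \cite[Sections 3, 4]{KM09}. The
semiregularity maps annihilate all obstructions for a perfect complex on a smooth
projective variety \cite{Pri24}.

The next statement is the usual equivariant Kuranishi description (cf.\ \cite{Rim80},
\cite[Section 2]{KLS06}). We include the argument to show how little it involves. Let
$\CC[[R]]$ be the ring of formal functions on $R$ at the origin, with maximal ideal
$\fn$.

\begin{prop}\label{local}
There is a $G$-equivariant linear map $\kappa\colon\fg_0\to\fn$ such that
\[
\wh\cO_{M_\sigma(v),[F]}\cong(\CC[[R]]/J)^G,
\]
where $J$ is the ideal generated by $\kappa(\fg_0)$.
\end{prop}

\begin{proof}
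The slice theorem \cite[Theorems 1.1 and 4.12]{AHR20} provides an affine $G$-scheme
$\Spec B$ with a fixed point $y$, and an \'etale map $[\Spec B/G]\to\M_\sigma(v)$
sending $y$ to $F$ and inducing the identity on $G$, such that
$\Spec B^G\to M_\sigma(v)$ is \'etale. Since $G$ is reductive, taking invariants
commutes with completion at a fixed point. So the ring to be described is
$(\wh B_y)^G$.

Now $\wh B_y$ is the base of a $G$-equivariant miniversal deformation of $F$. Thus
$\wh B_y=\CC[[R]]/J$ equivariantly, with $J\subset\fn^2$. The obstruction to extending
the deformation over $\CC[[R]]/\fn J$ is an element of $\Ext^2(F,F)_0\otimes J/\fn J$,
and it is invariant by naturality. We view it as an equivariant map
$\fg_0\to J/\fn J$. This map is onto: otherwise the deformation would extend to a
strictly larger quotient of $\CC[[R]]$, contradicting miniversality. Lift it to an
equivariant map $\kappa\colon\fg_0\to J$. Its image generates $J$ by Nakayama's lemma.
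\end{proof}

When $F$ is stable, $\fg_0=0$ and $G$ acts trivially on $R$. This recovers Mukai's
theorem that, for every class $u$,
\begin{equation}\label{smooth}
M^{st}_\sigma(u)\ \text{ is empty, or smooth of pure dimension }u^2+2.
\end{equation}

\section{Quivers and modules of covariants}\label{quivers}

\subsection{The Ext-quiver}
We keep the notation \eqref{data}, and put $n_i=\dim V_i$ and
$e_{ij}=\dim\Ext^1(F_i,F_j)=e_{ji}$. Then
\[
R=\bigoplus_{i,j}\Hom(V_i,V_j)^{\oplus e_{ij}}
\]
is the space of representations of dimension $\bn=(n_i)$ of a symmetric quiver. No
relations are imposed. To a decomposition $\bn=\bn'+\bn''$ into non-zero dimension
vectors we attach the numbers
\[
\alpha=\sum_{i,j}e_{ij}n'_in''_j,\qquad \gamma=\sum_in'_in''_i.
\]
By \eqref{pair},
\begin{equation}\label{ab}
\alpha-2\gamma=\Big\langle\sum_in_i'\,v(F_i),\ \sum_in_i''\,v(F_i)\Big\rangle.
\end{equation}
Let $A=\CC[R]^G$, and let $\fm\subset A$ be the ideal of the origin. The modules of
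covariants
\[
C_k=\big(\CC[R]\otimes{\textstyle\bigwedge^k}\fg_0\big)^G,\qquad k\geq0,
\]
are finitely generated graded $A$-modules, and $C_0=A$.

\begin{prop}\label{cov}
Assume that $\alpha>2\gamma$ for every decomposition of $\bn$, and set
$d=\dim R-\dim G+1$. Then $H^i_\fm(C_k)=0$ for all $k$ and all $i\neq d$. In other
words, $A_\fm$ is Cohen--Macaulay of dimension $d$, and each non-zero $(C_k)_\fm$ is a
maximal Cohen--Macaulay module.
\end{prop}

The rest of this section is devoted to the proof. We fix $k$ and write
$U=\bigwedge^k\fg_0$. Note that $U\cong U^\vee$.

\subsection{Cyclic vectors}
Let $V=\bigoplus_iV_i$ and $Y=R\times(V\smallsetminus\{0\})$. For $(x,\xi)\in Y$, let
$V'(x,\xi)=\bigoplus_iV'_i$ be the smallest subrepresentation of $(V,x)$ containing
$\xi$. Let $Y^\circ\subset Y$ be the open set where $V'(x,\xi)=V$. This is the
semistable locus of $R\times V$ for a character of $G$, and $G$ acts freely on it.
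Therefore $H=Y^\circ/G$ is smooth of dimension $\dim R+\dim V-\dim G$, and it is
projective over $\Spec\CC[R\times V]^G=\Spec A$; see \cite{ER09}.

\begin{lem}\label{restrict}
Let $L$ be the trivial character of $G$ or the character $\det V^\vee$. Under the
hypothesis of Proposition \ref{cov}, restriction is an isomorphism
\[
H^*(Y,\cO\otimes U\otimes L)^G\xrightarrow{\ \sim\ }
H^*(Y^\circ,\cO\otimes U\otimes L)^G.
\]
\end{lem}

\begin{proof}
Stratify $Y\smallsetminus Y^\circ$ by the dimension vector $\bn'\neq0,\bn$ of
$V'(x,\xi)$, and remove the strata one at a time in order of increasing $\sum n_i'$.
By semicontinuity of ranks, each stratum $S$ is closed in the open set from which it
is removed. It suffices to show that the cohomology of $\cO\otimes U\otimes L$ with
supports in $S$ has no $G$-invariants.

Choose a graded decomposition $V=V'\oplus V''$ with dimension vectors $\bn'$ and
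$\bn''$, and let $P\subset G$ be the stabilizer of $V'$. Give $S$ its reduced
structure. Then $(x,\xi)\mapsto V'(x,\xi)$ is an equivariant morphism $S\to G/P$, so
\[
S=G\times_PT,\qquad T=\{(x,\xi)\mid V'(x,\xi)=V'\}.
\]
Let $\lambda(t)\in G$ act as $1$ on $V'$ and as $t$ on $V''$. The weights of $\lambda$
on $R\oplus V$ and on $\fg$ lie in $\{-1,0,1\}$. Blocks from $V''$ to $V'$ have weight
$-1$, while blocks from $V'$ to $V''$, and $V''$ itself, have weight $1$. Write
$R\oplus V=W_{-1}\oplus W_0\oplus W_1$ accordingly. The conditions $xV'\subset V'$ and
$\xi\in V'$ say that the component in $W_1$ vanishes. Whether $\xi$ then generates
$V'$ depends only on the component in $W_0$. Hence
\[
T=W_{-1}\times T_0,\qquad T_0\subset W_0\ \text{ open.}
\]
It follows that $S$ is smooth, of codimension
\[
c=\dim W_1-\dim G/P=\alpha+\dim V''-\gamma,
\]
and that the restriction to $T$ of its normal bundle $N$ is a quotient of
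$\cO_T\otimes W_1$.

The only non-zero local cohomology sheaf of $\cO$ along $S$ is $\mathcal H^c_S(\cO)$.
Its filtration by order of poles is equivariant and exhaustive, with quotients
$\Sym^mN\otimes\det N$ for $m\geq0$. We are thus reduced to showing that
\[
H^*(S,\cG)^G=0,\qquad \cG=\Sym^mN\otimes\det N\otimes U\otimes L.
\]
The weight $-1$ occurs $\gamma$ times in $\fg_0$, so the weights of $U$ are at least
$-\gamma$. The weight of $L$ is at least $-\dim V''$. Therefore $\cG|_T$ is a
$\lambda$-equivariant quotient of a trivial bundle whose fibre has weights at least
\[
m+c-\gamma-\dim V''\ \geq\ \alpha-2\gamma\ >\ 0.
\]
Cover $T$ by products of $W_{-1}$ with affine open subsets of $T_0$. Functions on
these sets have weights $\geq0$. So the \v Cech complex of $\cG|_T$, and with it
$H^*(T,\cG|_T)$, has only positive weights.

Finally, $H^*(S,\cG)^G=H^*([T/P],\cG|_T)$ is the abutment of a spectral sequence with
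terms $H^p(P,H^q(T,\cG|_T))$. These are the cohomology groups of the complexes
\[
\big({\textstyle\bigwedge^\bullet}\fu^\vee\otimes H^q(T,\cG|_T)\big)^{G_\lambda},
\]
where $\fu$ is the Lie algebra of the unipotent radical of $P$, and the Levi factor
$G_\lambda$ is the centralizer of $\lambda$. As $\fu^\vee$ has weight $1$, there is no
non-zero vector invariant under $\lambda$, and the complexes vanish.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Proposition \ref{cov}]
Let $\cU\cong\cU^\vee$ be the vector bundle on $H$ obtained by descent from
$\cO\otimes U$. The representations $R$ and $\fg$ of the connected group $G$ are
self-dual, so their determinants are trivial. Hence $\omega_H$ is obtained by descent
from $\cO\otimes\det V^\vee$.

The scalars $\CC^*\subset G$ act trivially on $R$ and on $U$. On
$Y/\CC^*=R\times\PP(V)$, the sheaf $\cO\otimes\det V^\vee$ descends to the pull-back
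of $\omega_{\PP(V)}$. Put $r=\dim\PP(V)$. We have $\RG(\PP(V),\cO)=\CC$ and
$\RG(\PP(V),\omega)=\CC[-r]$, with trivial $G$-action. So the two cases of Lemma
\ref{restrict} read
\[
\RG(H,\cU)\cong C_k,\qquad \RG(H,\cU^\vee\otimes\omega_H)\cong C_k[-r].
\]
Let $\omega_A^\bullet$ be the dualizing complex of $\Spec A$ over $\CC$. Since
$\dim H-r=d$, Grothendieck duality for the projective morphism $H\to\Spec A$ gives
\[
\RHom_A(C_k,\omega^\bullet_A)\cong\RG(H,\cU^\vee\otimes\omega_H)[\dim H]\cong C_k[d].
\]
By local duality $H^i_\fm(C_k)$ is the Matlis dual of
$\Ext_A^{-i}(C_k,\omega_A^\bullet)_\fm$, which vanishes for $i\neq d$.
\end{proof}

\section{Normality and irreducibility}\label{norm}

We come to the main result.

\begin{theorem}\label{normal}
Let $v\in K_{\mathrm{num}}(\D)$ satisfy $v^2>0$, and suppose that no totally
semistable wall for $v$ contains $\sigma\in\Stab^\dagger(\D)$. Then $M_\sigma(v,\D)$
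is normal. Moreover it is Cohen--Macaulay of pure dimension $v^2+2$, and its stable
locus is dense.
\end{theorem}

We first turn the hypothesis into a numerical statement. In the next two lemmas $v$
and $\sigma=(\cP,Z)$ are as in the theorem. A class is called \emph{effective} if it
is the Mukai vector of a non-zero object of $\cP(\phi)$. By {\bf A)}, $v$ is
effective.

\begin{lem}\label{walls}
There is no effective class $c$ such that either

\emph{a)} $c^2=-2$ and $\langle c,v\rangle<0$, or

\emph{b)} $c^2=0$ and $\langle c,v\rangle=1$.
\end{lem}

\begin{proof}
Such a class is not proportional to $v$, and we show that $\W_c$ would be a totally
semistable wall through $\sigma$. Suppose then that $\tau\in\W_c$ and that $E$ is
$\tau$-stable of class $v$. Let $E'$ be any $\tau$-semistable object of class $c$;
there is one by {\bf A)}. After an even shift, $E'$ has the same phase as $E$. By
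\eqref{pair}, every Jordan--H\"older factor of $E'$ pairs non-negatively with $v$, and
a factor isomorphic to $E$ contributes $v^2\geq2$. Thus $\langle c,v\rangle\geq0$,
which is a contradiction in case a).

In case b) the same remark shows that $E$ is not a factor of $E'$. Hence
$\Hom(E,E')=\Hom(E',E)=0$, and $\Ext^*(E,E')$ has total dimension
$\langle c,v\rangle=1$. The class $c$ is primitive, so we may apply {\bf B)} in a
chamber for $c$ whose closure contains $\tau$. All the objects $E_t$ are
$\tau$-semistable, so $\dim\Ext^*(E,E_t)=1$ for every $t\in\Sigma$. The object of
$\D^b(\Sigma,\beta)$ corresponding to $E$ therefore has one-dimensional derived fibres,
and so it is a shift of a twisted line bundle. It follows that
$v^2=-\chi(\cO_\Sigma)=-2$, again a contradiction.
\end{proof}

\begin{lem}\label{two}
If $v=a+b$ with $a$ and $b$ effective, then $\langle a,b\rangle\geq2$.
\end{lem}

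\begin{proof}
For any two effective classes $u,u'$ there is $t>0$ with $Z(u)=tZ(u')$. By \eqref{neg}
we have $(u-tu')^2\leq0$, that is
\begin{equation}\label{hodge}
2\langle u,u'\rangle\geq t^{-1}u^2+t\,u'^2.
\end{equation}
In particular $\langle u,v\rangle>0$ if $u$ is effective and $u^2\geq0$. An effective
class is a sum of classes of stable objects of $\cP(\phi)$, and these have square $-2$
or $\geq0$. Together with Lemma \ref{walls} a), this gives $\langle u,v\rangle\geq0$
for every effective $u$.

We may assume $a^2\leq b^2$. If $a^2\leq-2$, then
$\langle a,b\rangle=\langle a,v\rangle-a^2\geq2$. If $a^2=0$, then
$\langle a,b\rangle=\langle a,v\rangle$ is positive, and it is not $1$ by Lemma
\ref{walls} b). If $a^2\geq2$, then \eqref{hodge} gives
$\langle a,b\rangle\geq t^{-1}+t\geq2$.
\end{proof}

We shall use the acyclicity lemma of Peskine and Szpiro in the following form
\cite[Lemma 20.11]{Eis95}. \emph{Let $0\to K_\ell\to\dots\to K_0$ be a complex of
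finitely generated modules over a noetherian local ring, with
$\operatorname{depth}K_k\geq k$ for all $k$. If the homology in positive degrees has
finite length, then it is zero.} Here the zero module has infinite depth.

\begin{proof}[Proof of Theorem \ref{normal}]
Write $M=M_\sigma(v)$. We bound the dimension of $M$ from above and its depth from
below.

\smallskip
\emph{Dimension.} The strictly semistable locus is covered by the images of the direct
sum morphisms $\prod_jM^{st}_\sigma(u_j)\to M$, where $v=\sum_ju_j$ is a decomposition
into at least two effective classes, repetitions being allowed. By the support
property there are finitely many of these. Lemma \ref{two} gives
$\langle u_j,v-u_j\rangle\geq2$, and so
\[
\sum_j(u_j^2+2)\leq\sum_j\langle u_j,v\rangle=v^2.
\]
From \eqref{smooth} we conclude that
\begin{equation}\label{dim}
\dim(M\smallsetminus M^{st})\leq v^2,\qquad \dim M\leq v^2+2.
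\end{equation}

\smallskip
\emph{Depth.} Let $[F]\in M$ be any closed point, with $F$ polystable, and let
$\kappa$ be as in Proposition \ref{local}. Taking $G$-invariants in the Koszul complex
of $\kappa$ gives a complex
\[
K_\bullet\colon\quad 0\to K_\ell\to\dots\to K_1\to K_0,\qquad
K_k=\big(\CC[[R]]\otimes{\textstyle\bigwedge^k}\fg_0\big)^G,\qquad \ell=\dim G-1.
\]
Since $G$ is reductive, the homology of $K_\bullet$ is the invariant part of the
Koszul homology. Thus $H_0(K_\bullet)=\wh\cO_{M,[F]}$, and every $H_k(K_\bullet)$ is a
module over this ring.

The term $K_k$ is the $\fm$-adic completion of $C_k$. By \eqref{ab} and Lemma
\ref{two}, Proposition \ref{cov} applies. So $K_0=\wh A$ is a Cohen--Macaulay local
ring of dimension $d$, and the non-zero $K_k$ are maximal Cohen--Macaulay modules over
it. By \eqref{vsq},
\[
d-\ell=\dim R-2\dim G+2=v^2+2.
\]
In view of \eqref{dim}, every prime of $\wh A$ in the support of the homology of
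$K_\bullet$ has height at least $\ell$.

Suppose that the homology in positive degrees is not zero, and localize at a minimal
prime of its support. The localized terms have depth at least $\ell$, and the
localized homology in positive degrees is non-zero of finite length. This contradicts
the acyclicity lemma. Hence $K_\bullet$ is a resolution of $\wh\cO_{M,[F]}$ of length
$\ell$ by modules of depth at least $d$, and
\[
\operatorname{depth}\wh\cO_{M,[F]}\geq d-\ell=v^2+2.
\]

\smallskip
Comparing with \eqref{dim}, we see that $M$ is Cohen--Macaulay of pure dimension
$v^2+2$, and that the complement of the smooth open set $M^{st}$ has codimension at
least two in every component. By Serre's criterion $M$ is normal.
\end{proof}

\begin{rem}
It matters that Serre's criterion is applied after taking invariants, because the zero
locus of $\kappa$ can be singular in codimension one even when
$\alpha-2\gamma\geq2$ for all decompositions. Take the double of the affine quiver
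$\widetilde D_4$, with $\bn=(2;1,1,1,1)$ and $\kappa$ the moment map. The zero locus
is a complete intersection of dimension $9$ \cite[Theorem 1.2]{CB01}. Consider its
points for which some line in the central $\CC^2$ contains the images of the four
incoming maps and is killed by the four outgoing ones. They form a family of dimension
$1+8-1=8$. Each of them has a non-zero nilpotent endomorphism, and so is a singular
point.
\end{rem}

Irreducibility now follows quickly.

\begin{theorem}\label{irr}
Under the hypotheses of Theorem \ref{normal}, $M_\sigma(v,\D)$ is irreducible.
\end{theorem}

\begin{proof}
The space is non-empty by {\bf A)}, and its stable locus is dense. If it were
reducible, the stack of $\sigma$-stable objects of class $v$ and phase $\phi$ would
contain two disjoint non-empty open substacks $\M_1$ and $\M_2$. Choose objects
$E_i\in\M_i$. Stability of a given object is an open condition on
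$\Stab^\dagger(\D)$, so both are $\tau$-stable, of the same phase, for some
$v$-generic $\tau$ near $\sigma$. The $\tau$-stable objects of that phase in $\M_1$
and in $\M_2$ then form two disjoint non-empty open subsets of $M_\tau(v)$. But
$M_\tau(v)$ is connected by {\bf C)} and normal by Theorem \ref{normal}, hence
irreducible.
\end{proof}

\end{document}
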